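# Maximal Range of Nonstationary Transport by Internal White Noise in Ratchets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far, on average, a static periodic potential can carry a Brownian particle under equilibrium white noise. Let $\beta$ be the barrier height and $F$ the largest force, in thermal units. We prove that the maximal range, counted in periods, is (i) $\tanh(\beta/4)$ on a line; (ii) of exact order $\min\{e^{\beta/2},(F/\ln F)^{d-1}\}$ in every dimension $d\ge2$; (iii) $e^{\beta/2}/8$ in the plane when the force is unrestricted, and $e^{\beta/2}/(8\sqrt3)$ if the particle is also left to relax completely. The last two values are accurate to $9/8$ of a period for all $\beta$.

PACS numbers: 05.40.-a, 05.60.Cd

---

A periodic potential with broken symmetry rectifies nonequilibrium fluctuations [1], while detailed balance forbids a stationary current under thermal noise alone [2]. A localized ensemble may nevertheless shift as it relaxes. Brilliantov and Strizhak [3] proposed to use this nonstationary transport by removing the particle before equilibrium is reached. From an asymmetry of the mean first passage times in a sawtooth potential they predicted a drift with constant velocity, Sinai diffusion under disorder, and a "drift of labels" on a ring.

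These predictions conflict with the theory of diffusion in periodic media [4,5], recently revisited in [6]. There the displacement is a martingale plus a bounded "corrector," so nonstationary transport has a finite range. How large can this range be? The one-dimensional shift is known explicitly from the theory of adiabatic ratchets [7], and so is the transient correction to the mean square displacement [8]. Entropic bounds [9] hold in any dimension, but they grow as $\sqrt t$. The closest estimate we know is due to Ben Arous and Owhadi [10]. It bounds the corrector by $C\exp(c_d\beta)$, with $c_d$ growing linearly in the dimension $d$. We know of no matching lower bound and of no sharp estimate in terms of the force.

Here we find the optimal dependence of the range on both barrier and force, in every dimension. On a line the range is less than one period. One additional coordinate, spatial or internal, allows an exponentially long range, with exponent $\beta/2$ regardless of $d$. A limit on the force cuts this growth off at a power law with a logarithmic correction. In the plane we also obtain the exact prefactors.

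We measure length in periods $L_0$, energy in $kT$, and time in $L_0^2/D$. The position $\mathbf r=(x,y)$, with $y\in\mathbb R^{d-1}$, obeys

$$
\dot{\mathbf r}=-\nabla U+\boldsymbol\xi(t),\qquad \langle\xi_i(t)\xi_j(t')\rangle=2\delta_{ij}\delta(t-t'). \tag{1}
$$

The potential is smooth, has period 1 in each coordinate, and satisfies $\max U-\min U\le\beta$ and $|\nabla U|\le F$. We put $a=e^{-U}$ and $K=e^\beta$, and shift $U$ so that $1\le a\le K$. Unmarked integrals run over the unit cell, regarded as a torus. A bar denotes the equilibrium average with weight $a$. The positive constants $c,C,C_1,C_2$ depend only on $d$.

Let $\mathbf e$ be the unit vector along $x$. The corrector $\chi$ is the periodic minimizer of $\int a|\mathbf e+\nabla\chi|^2$ [5]. It is smooth, and

$$
\int a\,(\mathbf e+\nabla\chi)\cdot\nabla\psi=0 \tag{2}
$$

for every periodic Lipschitz $\psi$. Thus $u=x+\chi$ solves $\nabla\cdot(a\nabla u)=0$, and $u(\mathbf r(t))$ is a martingale. If the particle is removed at a stopping time $\tau$ with finite mean, then

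$$
\langle x(\tau)\rangle-x(0)=\chi(\mathbf r(0))-\langle\chi(\mathbf r(\tau))\rangle. \tag{3}
$$

We define the *range* $R$ as the supremum of the modulus of (3) over starting points and removal rules. It is approached by starting at the maximum of $\chi$ and absorbing the particle near the minima. The *relaxation range* $R_\infty$ is the largest mean shift at $t\to\infty$ without removal. Hence

$$
R=\max\chi-\min\chi,\qquad R_\infty=\max|\chi-\bar\chi|,\qquad R/2\le R_\infty\le R. \tag{4}
$$

Our main result is that for $d\ge2$, $\beta\ge1$ and $F\ge2$,

$$
\boxed{\;cM\le\sup_U R_\infty\le\sup_U R\le CM,\qquad M=\min\Big\{e^{\beta/2},\Big(\frac{F}{\ln F}\Big)^{d-1}\Big\}.\;} \tag{5}
$$

For $d=2$ with no restriction on the force, we show further that for every $\beta>0$,

$$
\boxed{\;\Big|\sup_U R-\frac{e^{\beta/2}}{8}\Big|\le\frac98,\qquad \Big|\sup_U R_\infty-\frac{e^{\beta/2}}{8\sqrt3}\Big|\le\frac98.\;} \tag{6}
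$$

We begin with the line, where everything follows from the classical formula $u'=e^U/\int e^U$. Over an interval of length $\ell<1$, the increment of $\chi$ is at most $K\ell/(K\ell+1-\ell)-\ell$. This is largest at $\ell=1/(1+\sqrt K)$, and smoothed two-level potentials approach equality. Therefore

$$
\sup_U R=\tanh(\beta/4)<1\qquad(d=1,\ \text{force unrestricted}). \tag{7}
$$

The bound also covers the sawtooth of [3], since $u'$ is then Lipschitz and Itô's formula still applies. It excludes a constant drift. The passage times $T_\pm\propto L_\pm$ up the slopes of lengths $L_\pm$ are indeed unequal. However, a particle that has climbed the slope $L_\pm$ reaches the next minimum before the original one with probability $L_\pm/L_0$. This factor, omitted in [3], makes the two hopping rates equal.

The same function $u$ rules out the other two predictions. A tooth of unit width and height $\beta$ has the same $\int e^U$ whatever its asymmetry. For any sequence of such teeth, $|u-x|<1$ and $u'\ge e^{-\beta}$. The root mean square displacement is thus at least $e^{-\beta}\sqrt{2t}-2$, which excludes Sinai diffusion. On a ring, Eq. (7) applied to the unwrapped coordinate keeps the mean net number of turns bounded.

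We now take $d\ge2$ and prove the barrier bound in (5). This step is Stampacchia's truncation argument [11], with the dependence on $K$ tracked. For a bounded function $g$, take $\psi=\int_0^\chi g(k)^2dk$ in (2):

$$
\int g(\chi)^2a|\nabla\chi|^2=-\int g(\chi)^2a\,\partial_x\chi. \tag{8}
$$

Let $V(k)$ be the volume of $\{\chi>k\}$, and let $g(\chi)$ be the indicator of this set. The Cauchy–Schwarz inequality gives $\int_{\chi>k}|\nabla\chi|^2\le KV$, and then $\int_{\chi>k}|\nabla\chi|\le\sqrt K\,V$. For $k$ above a median of $\chi$, the Sobolev–Poincaré and Hölder inequalities yield

$$
I(k)\equiv\int(\chi-k)_+\le C\sqrt K\,V^{1+1/d}.
$$

Put $Z=(I/C\sqrt K)^{1/(d+1)}$, so that $Z^d\le V\le1$. Since $I'=-V$, we have $Z'\le-1/[(d+1)C\sqrt K]$ as long as $Z>0$. Hence $\max\chi$ exceeds the median by at most $(d+1)C\sqrt K$. The minimum is treated in the same way, and so

$$
R\le Ce^{\beta/2}. \tag{9}
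$$

The force bound needs a different idea. A current that carries the particle over $R$ periods must wind about $R$ times around the torus, and its turns must be insulated from one another. We show that insulation requires a thickness of order $(\ln F)/F$, which limits the number of turns that fit in a cell.

We first need a local estimate. Let $Q$ be a cube of side $w$, and $B$ the concentric ball of radius $(\sqrt d+1)w$. Suppose that $v\ge0$ is Lipschitz, that it vanishes on at least half of $Q$, and that $\sigma=\nabla\cdot(a\nabla v)$ is a finite measure on $B$. Then

$$
\int_Qa|\nabla v|\le Cw\,e^{CFw}\,|\sigma|(B). \tag{10}
$$

To prove (10), rescale to $w=1$, which replaces $F$ by $\lambda=Fw$. By homogeneity we may assume $\min_Ba=1$ and $|\sigma|(B)\le1$, and bound the left side by $Ce^{C\lambda}$. Write $v=v_1+v_2$, where $\nabla\cdot(a\nabla v_1)=0$ in $B$ and $v_2=0$ on $\partial B$. The maximum principle gives $v_1\ge0$.

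We estimate $v_2$ as in [12]. Testing its equation with $v_2$ truncated at $\pm h$ gives $\int_{|v_2|<h}|\nabla v_2|^2\le h$. By Sobolev's inequality with a fixed exponent $q>2$, the set $\{|v_2|\ge h\}$ has volume at most $Ch^{-q/2}$. The integral of $|\nabla v_2|$ over $\{h\le|v_2|<2h\}$ is therefore at most $Ch^{(2-q)/4}$. Summing over $h=1,2,4,\dots$ and adding the region $|v_2|<1$, we get $\int_B|\nabla v_2|\le C$, and hence $\int_B|v_2|\le C$.

Since $v_1=-v_2$ on half of $Q$, it follows that $\min_Qv_1\le C$. The interior estimate [13], applied on balls of radius $1/(1+\lambda)$, gives $|\nabla v_1|\le C(1+\lambda)v_1$ in $Q$. Thus $v_1$ and $|\nabla v_1|$ are at most $Ce^{C\lambda}$ in $Q$. The same is true of $a$, and (10) follows.

Now let $f$ be the difference of two smooth probability densities on the torus. Solve $\nabla\cdot\mathbf j=f$ with $\mathbf j=-a\nabla G$ and $G$ periodic. By (2),

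$$
\Delta\equiv\int\chi f=\int a\nabla\chi\cdot\nabla G=\int j_x, \tag{11}
$$

and $R$ is the supremum of $\Delta$ over such $f$. We may assume $\Delta\ge4$, and we put $P=\lfloor\Delta/4\rfloor$.

The function $k\mapsto\int_{G<k}j_x$ runs from $0$ to $\Delta$. It is continuous, because $\nabla G=0$ almost everywhere on each level set. By Sard's theorem we can choose regular values $k_0<\dots<k_P$ of $G$ such that each band $\Omega_i=\{k_{i-1}<G<k_i\}$ has $\int_{\Omega_i}j_x\ge3$.

For a regular value $k$, let $\mu_k$ be the positive surface measure $a|\nabla G|\,dS$ on $\{G=k\}$. Then

$$
\nabla\cdot[a\nabla(G-k)_+]=\mu_k-f\,1_{G>k},\qquad \nabla\cdot[a\nabla(k-G)_+]=\mu_k+f\,1_{G<k}. \tag{12}
$$

Integrating the first identity shows that $\mu_k$ has mass $\int_{G>k}f\le1$. Each measure in (12) therefore has total variation at most 3.

Moreover, $\nabla\cdot(\mathbf j1_{\Omega_i})=\mu_{k_i}-\mu_{k_{i-1}}+f1_{\Omega_i}$ has positive and negative parts of mass at most 2. The flux $J_i(x)=\int j_x1_{\Omega_i}\,dy$ thus varies by at most 2 as $x$ changes. Its mean is at least 3, so

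$$
J_i(x)\ge1\quad\text{for almost every }x. \tag{13}
$$

Every band therefore carries a current all the way around the torus.

Divide the cell into $n^d$ cubes of side $w=1/n$, and fix a median of $G$ in each cube. We say that a cube *belongs* to $\Omega_i$ if its median lies in $(k_{i-1},k_i)$. No cube belongs to two bands.

If $Q$ does not belong to $\Omega_i$, then one of the functions $(G-k_{i-1})_+$ and $(k_i-G)_+$ vanishes on at least half of $Q$. Either function $v$ satisfies $a|\nabla v|\ge|\mathbf j|1_{\Omega_i}$. We apply (10) and sum over these cubes. The balls have bounded overlap, so (12) gives

$$
\sum_{Q\text{ not belonging to }\Omega_i}\ \int_{Q\cap\Omega_i}|\mathbf j|\le C_1w\,e^{C_1Fw}. \tag{14}
$$

Choose $n=\lceil2C_1F/\ln F\rceil$. The right side is then at most $(\ln F)/(2\sqrt F)\le1/2$.

The cubes form $n$ slabs perpendicular to $x$. By (13), a slab with no cube belonging to $\Omega_i$ contributes at least $w$ to (14). There are at most $n/2$ such slabs, so at least $n/2$ cubes belong to each band. Consequently $Pn/2\le n^d$, and

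$$
R\le8n^{d-1}+4\le C\,(F/\ln F)^{d-1}. \tag{15}
$$

Equations (9) and (15) give the upper bound in (5).

For the lower bound we construct a single winding groove that saturates both estimates. Take an integer $n\ge8$, and put $N=n^{d-1}$ and $\omega=(n^{-1},n^{-2},\dots,n^{-(d-1)})$. Introduce coordinates $(s,z)$ on the torus by

$$
(x,y)=(s,\ s\omega+z)\bmod1,\qquad0<s<N,\quad|z_i|<\frac1{2n}. \tag{16}
$$

This map has unit Jacobian, and it is injective. Indeed, the values of $s$ at two preimages differ by an integer $m$ with $|m|<N$. If $m\ne0$, take the smallest $i$ for which $n^i$ does not divide $m$. Then $m\omega_i$ is at least $1/n$ away from the integers, and the difference in $z_i$ cannot compensate for this.

Let $\zeta$ and $\eta$ be fixed smooth functions of $(s/N,nz)$, with values in $[0,1]$ and compact support in the box (16). We require $\zeta=1$ in the *core*, defined by $1/4\le s/N\le3/4$ and $|nz_i|\le1/4$. The core has volume $2^{-d}$. We also require $\eta=1$ near the support of $\zeta$, and $\eta=0$ unless $1/8<s/N<7/8$. Both gradients are at most $Cn$. The potential is $U=-b\zeta$, with the depth $b$ fixed below.

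Let $\gamma$ be a fixed smooth function of period 1 that equals its argument on $[1/16,15/16]$. We use the trial corrector

$$
\psi=-N\gamma(y_{d-1})+N\eta\,z_{d-1}.
$$

It satisfies $|\nabla\psi|\le CN$. Where $\eta=1$, we have $\gamma(y_{d-1})=s/N+z_{d-1}$, so $\psi=-s$. Hence $\mathbf e+\nabla\psi=0$ wherever $a\ne1$. The minimizing property of $\chi$ now gives

$$
e^b\int_{\rm core}|\mathbf e+\nabla\chi|^2\le\int a|\mathbf e+\nabla\psi|^2\le CN^2. \tag{17}
$$

Along the groove, $1+\partial_s\chi=(1,\omega)\cdot(\mathbf e+\nabla\chi)$. By (17), the core average of $|1+\partial_s\chi|$ is at most $C_2Ne^{-b/2}$, where we may take $C_2\ge1$. Set $e^{b/2}=2C_2N$. The core average of $\partial_s\chi$ is then at most $-1/2$, over a length $N/2$. Therefore

$$
R\ge N/4,\qquad b=2\ln(2C_2N),\qquad|\nabla U|\le Cn\ln n. \tag{18}
$$

The choice $n=\lfloor cM^{1/(d-1)}\rfloor$, with $c$ small, satisfies both constraints on $U$ and makes $R$ at least a constant multiple of $M$. If this $n$ is below 8, then $M\le C$, and the fixed potential $U=\frac14\cos2\pi x$ suffices. Together with (4), this proves (5).

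We turn to the planar constants (6), starting with the upper bounds. The function $u=x+\chi$ obeys the maximum principle and tends to $\pm\infty$ as $x\to\pm\infty$. Hence $\max_yu$ and $\min_yu$ are nondecreasing in $x$. At a distance $s$ to the right of a global maximum of $\chi$, this gives $\max_y\chi\ge\max\chi-s$. At a distance $s$ to the left of a global minimum, it gives $\min_y\chi\le\min\chi+s$.

Let $0\le g\le1$ and $\Psi'=g$. On each circle $x=\text{const}$, the variation of $\Psi(\chi)$ is at least $2[\Psi(\max_y\chi)-\Psi(\min_y\chi)]$. Integrating over one period in $x$ and using the two preceding inequalities, we obtain

$$
\frac12\int g(\chi)|\partial_y\chi|\ge\Psi(\max\chi)-\Psi(\min\chi)-1.
$$

Since $-(\partial_x\chi)^2-\partial_x\chi\le1/4$, Eq. (8) gives $\int g^2a(\partial_y\chi)^2\le\frac14\int g^2a$. Also, $a+K/a\le K+1$ implies $\int a\int a^{-1}\le\cosh^2(\beta/2)$. The Cauchy–Schwarz inequality then yields

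$$
\int_{\min\chi}^{\max\chi}g(k)\,dk\le1+\frac14\cosh(\beta/2)\,\Big[\,\overline{g(\chi)^2}\,\Big]^{1/2}. \tag{19}
$$

For $g=1$, the left side is $R$. Next let $g(k)$ be the equilibrium probability that $\chi<k$. The left side becomes $\max\chi-\bar\chi$. The average $\overline{g(\chi)^2}$ is the probability that the first of three independent samples of $\chi$ is strictly the largest, so it is at most $1/3$. Using the probability that $\chi>k$ bounds $\bar\chi-\min\chi$ in the same way. Thus

$$
R\le1+\frac{\cosh(\beta/2)}4,\qquad R_\infty\le1+\frac{\cosh(\beta/2)}{4\sqrt3}. \tag{20}
$$

Both prefactors are reached by a herringbone pattern of fine grooves,

$$
a_n(x,y)=\rho\big(n[x+\varphi(y)],\,y\big),\qquad n\to\infty.
$$

Here $\rho(s,y)\in[1,K]$ and $\varphi(y)$ are smooth, have period 1 in each argument, and are even in $y$. Let $A(y)$ and $H(y)$ be the arithmetic and harmonic means of $\rho$ over $s$. We claim that the correctors $\chi_n$, up to additive constants, converge in $L^2$ to the function $\chi_0(y)$ given by

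$$
\chi_0'=\frac{(A-H)\varphi'}{A+H\varphi'^2}. \tag{21}
$$

The right side is odd, so $\chi_0$ is periodic.

This is an instance of the classical lamination formula [14], and we verify it directly. Split $\mathbf E=(1,\chi_0')$ into parts parallel and perpendicular to $\mathbf p=(1,\varphi')$. Since $H/\rho-1$ has zero mean in $s$, there is a smooth periodic $W(s,y)$ with $\mathbf p\,\partial_sW=(H/\rho-1)\mathbf E_\parallel$. For $\psi_n=\chi_0+n^{-1}W(n[x+\varphi],y)$ we find

$$
a_n(\mathbf e+\nabla\psi_n)=(A\mathbf E_\perp+H\mathbf E_\parallel)+(\rho-A)\mathbf E_\perp+O(1/n).
$$

The first term depends only on $y$, and (21) states that its $y$ component vanishes. It is therefore divergence free. The second term is perpendicular to $\mathbf p$ and has zero mean in $s$. Up to $O(1/n)$, it is the rotated gradient of $n^{-1}\widetilde W(n[x+\varphi],y)$ for a smooth periodic $\widetilde W$, and a rotated gradient is also divergence free.

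Subtracting from (2) and testing with $\chi_n-\psi_n$ gives $\|\nabla(\chi_n-\psi_n)\|_2=O(1/n)$, which proves the claim. It follows that

$$
\liminf\max\chi_n\ge\max\chi_0,\qquad\limsup\min\chi_n\le\min\chi_0,\qquad\bar\chi_n\to\frac{\int A\chi_0}{\int A}.
$$

The ranges computed from $\chi_0$ are therefore lower bounds for the suprema in (6). This remains true for measurable $\rho$ and Lipschitz $\varphi$, because mollification preserves the constraints and the resulting functions $\chi_0$ converge uniformly.

Let $\rho=K$ on a fraction $\theta(y)$ of each period in $s$, and $\rho=1$ on the rest. Then

$$
\kappa^2\equiv A/H=1+4\theta(1-\theta)\sinh^2(\beta/2).
$$

Choose $\varphi'=-\kappa$ on $0<y<1/2$. On this interval (21) becomes

$$
-\chi_0'=\tfrac12(\kappa-\kappa^{-1})\ge\sqrt{\theta(1-\theta)}\,\sinh(\beta/2)-\tfrac12. \tag{22}
$$

For $\theta=1/2$ we have $\kappa=\cosh(\beta/2)$, and hence

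$$
\sup_UR\ge\tfrac14\sinh(\beta/2)\tanh(\beta/2). \tag{23}
$$

For complete relaxation we let the grooves widen away from the starting line $y=0$. Define $\Phi(y)\in[0,1]$ by $\Phi+\Phi^3=2-4y$, and take $\theta=1/(1+3\Phi^2)$. Then $\theta\,dy=-d\Phi/4$ and $\sqrt{\theta(1-\theta)}=\sqrt3\,\Phi\theta$. Since $A=1+(K-1)\theta$, the fraction of the equilibrium weight lying beyond $y$ is

$$
\Pi(y)=\frac{\int_y^{1/2}A\,dy'}{\int_0^{1/2}A\,dy'}=\frac{(K-1)\Phi+2-4y}{K+1}\ge\Phi\tanh(\beta/2).
$$

Using (22), $\Pi\le1$, and $\int_0^{1/2}\sqrt3\,\Phi^2\theta\,dy=1/(4\sqrt3)$, we obtain

$$
\sup_UR_\infty\ge\int_0^{1/2}(-\chi_0')\,\Pi\,dy\ge\frac{\sinh(\beta/2)\tanh(\beta/2)}{4\sqrt3}-\frac14. \tag{24}
$$

Finally, $\sinh(\beta/2)\tanh(\beta/2)\ge\frac12e^{\beta/2}-1$ and $\cosh(\beta/2)\le\frac12e^{\beta/2}+\frac12$. Equations (20), (23) and (24) therefore prove (6).

In conclusion, transport over many periods by internal white noise is impossible in a one-dimensional ratchet, but it becomes possible once a second coordinate is present. A mean displacement of $N\gg1$ periods requires (i) a barrier of $2kT\ln N+O(kT)$ and (ii) a force of order $(kT/L_0)N^{1/(d-1)}\ln N$. One winding groove achieves both at once. In the plane the least barrier is $2kT\ln(8N)$ with removal and $2kT\ln(8\sqrt3N)$ for complete relaxation, up to $O(kT/N)$. The second law is respected, since the relaxation shift $\chi(\mathbf r(0))-\bar\chi$ averages to zero over an equilibrium ensemble. The exact prefactors for $d\ge3$, and those in the force-limited regime, remain open.

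---

[1] M. O. Magnasco, Phys. Rev. Lett. **71**, 1477 (1993).

[2] P. Reimann, Phys. Rep. **361**, 57 (2002).

[3] N. Brilliantov and P. Strizhak, arXiv:cond-mat/9609246 (1996).

[4] S. Lifson and J. L. Jackson, J. Chem. Phys. **36**, 2410 (1962).

[5] A. Bensoussan, J.-L. Lions, and G. Papanicolaou, *Asymptotic Analysis for Periodic Structures* (North-Holland, Amsterdam, 1978).

[6] S. Yang and Z. Peng, arXiv:2601.13561 (2026).

[7] J. M. R. Parrondo, Phys. Rev. E **57**, 7297 (1998); V. M. Rozenbaum *et al.*, Phys. Rev. E **85**, 041116 (2012).

[8] D. S. Dean and G. Oshanin, arXiv:1405.3770 (2014).

[9] A. Dechant and S.-i. Sasa, Phys. Rev. E **97**, 062101 (2018).

[10] G. Ben Arous and H. Owhadi, Commun. Pure Appl. Math. **56**, 80 (2003); see Eq. (4.74) of arXiv:math/0105258. The estimate is an auxiliary one there.

[11] G. Stampacchia, Ann. Inst. Fourier **15**, 189 (1965).

[12] L. Boccardo and T. Gallouët, J. Funct. Anal. **87**, 149 (1989).

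[13] If $v\ge0$ solves $\nabla\cdot(e^{-U}\nabla v)=0$ in the unit ball and $|\nabla U|\le1$, then $|\nabla v(0)|\le Cv(0)$. This combines Harnack's inequality with the interior gradient estimate; see D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed. (Springer, Berlin, 1983), Theorems 8.20 and 8.32.

[14] G. W. Milton, *The Theory of Composites* (Cambridge University Press, Cambridge, 2002), Chap. 9.
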